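# Normalised Random Measures with Interacting Atoms: the Exact Range of the Product-Form Posterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference with normalised random measures rests on a product form: given a latent gamma variable, the jumps at the observed atoms and the unobserved part of the measure are independent. This is known for completely random measures and for finite point processes with i.i.d. jumps. We determine every discrete prior for which it holds, with no assumption on moments, densities or the number of atoms. These priors combine an independently marked point process with an infinite-activity Cox process, and the two may be coupled arbitrarily. We derive their posterior, marginal and predictive distributions, and show that the form of each one characterises the class. We also classify the discrete priors whose posterior factorises without a latent variable. They include Pitman–Yor processes with a location-dependent discount.

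## 1 Introduction

Bayesian clustering usually starts from a mixture model whose mixing distribution is a discrete random probability measure. Classical priors draw its atoms independently. More recent priors let the atoms repel one another, to separate the clusters, or attract one another, to build one cluster from several components. How easily such a prior can be used depends largely on the form of its posterior. This paper determines how far the form behind the standard algorithms extends.

### 1.1 Normalised random measures and product-form posteriors

Let $\mathbb X$ be a Polish space and $\mathbb R_+=(0,\infty)$. Let $\tilde\mu$ be a purely atomic random measure on $\mathbb X$ with total mass $T\in\mathbb R_+$. Consider the model

$$Y_i\mid\tilde\mu\overset{\rm iid}{\sim}\tilde p:=\tilde\mu/T,\qquad U_n\mid\tilde\mu\sim{\rm Gamma}(n,T),$$

where $U_n$ is independent of the $Y_i$ given $\tilde\mu$. The sample $\mathbf Y=(Y_1,\dots,Y_n)$ has $K_n=k$ distinct values $Y_1^*,\dots,Y_k^*$, listed in order of appearance. Their multiplicities are $n_1,\dots,n_k$, and $\tilde\pi$ is the induced partition. Write

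$$\tilde\mu=\sum_{j=1}^kS_j^*\delta_{Y_j^*}+\tilde\mu',\qquad S_j^*=\tilde\mu\{Y_j^*\}.$$

The posterior has *product form* if $S_1^*,\dots,S_k^*,\tilde\mu'$ are independent given $(\mathbf Y,U_n)$.

James, Lijoi and Prünster (2009) proved the product form for completely random measures. Argiento and De Iorio (2022) proved it for finitely many i.i.d. atoms. The main theorem of Beraha, Argiento, Camerlenghi and Guglielmi (2023), henceforth BACG, proves it when the atoms form a finite simple point process and the jumps are i.i.d. with a density.

### 1.2 Our contributions and outline of the paper

Section 2 introduces *directed* random measures. They may have infinitely many atoms, their jump laws may depend on location, and they need no moments or densities. Theorem 1 in Section 3 extends the posterior, marginal and predictive theorems of BACG to this class.

Our main result, Theorem 2, shows that no further extension is possible. If the posterior has product form after a single observation, then the prior is directed. One consequence is that infinitely many atoms, a location-free jump law and a product-form posterior together rule out repulsion.

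Section 4 asks when $U_n$ is unnecessary. Theorem 3 lists all discrete priors for which the observed weight is independent of the renormalised remainder, given the observation alone. Section 5 is a discussion, and the proofs are in the appendices.

### 1.3 Related works

Palm methods entered Bayesian nonparametrics through James (2002). Song et al. (2025) make the results of BACG explicit for projection determinantal processes. Duan (2026) builds infinite repulsive mixtures from weight-dependent radii, and shows that conditioning i.i.d. atoms on weight-free separation cannot produce them.

Beraha, Camerlenghi and Ghilotti (2025) treat feature allocation models driven by point processes with $\sigma$-finite factorial moment measures, including Cox processes. Our elementary Proposition 1 is the counterpart of their general formulas. Their sufficientness postulates make prediction independent of the observed locations, and lead to Poisson, mixed Poisson and mixed binomial processes. Our condition leaves the dependence on locations free.

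The closest probabilistic antecedents of Theorem 2 are the Palm invariance theorems of Papangelou (1974), Kallenberg (1975) and Peng (2008). Peng shows that a marked point process on an interval is exchangeable exactly when its reduced Palm distributions do not depend on the position. With the jump in the role of the position, this is the core of our Lemma A.2 for a diffuse, location-free jump law. We need arbitrary jump kernels and infinite underlying measures, so we give a direct proof. It uses the classical idea that Cox processes arise from repeated thinning (Mecke, 1968).

For i.i.d. atoms independent of the weights, Theorem 3 is due to Gnedin, Haulk and Pitman (2009), following Pitman (1996). Last (2018) gives a related characterisation of the Dirichlet process. We assume nothing about the joint law of atoms and weights.

## 2 A general construction for normalised random measures

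### 2.1 Background on Campbell measures

Let $\mathbb M$ be the standard Borel space of finite purely atomic measures on $\mathbb X$, and write $|\mu|=\mu(\mathbb X)$. We identify $\mu$ with the point configuration $\Psi_\mu=\sum_x\delta_{(x,\mu\{x\})}$, the sum running over its atoms. For measurability and disintegration we refer to Kallenberg (2017).

The reduced Campbell measures of a measure $P$ on $\mathbb M$ are defined by

$$\int f\,dC_k=\int\sum_{x_1,\dots,x_k}^{\neq}f\Big(\mathbf x,\mathbf s,\mu-\sum_js_j\delta_{x_j}\Big)P(d\mu),\qquad s_j=\mu\{x_j\},$$

where the sum is over $k$-tuples of distinct atoms. Unless stated otherwise, $P$ is the law of $\tilde\mu$. Then $C_k$ is $\sigma$-finite, because the integral of $e^{-|\nu|}\prod_js_je^{-s_j}$ is at most $\mathsf E[T^ke^{-T}]$.

### 2.2 Directed random measures

A *jump kernel* is a kernel $\rho$ from $\mathbb X$ to $\mathbb R_+$ such that, for every $x$,

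$$\rho(\mathbb R_+\mid x)\in\{1,\infty\},\qquad \omega(x):=\int(1\wedge s)\,\rho(ds\mid x)<\infty.$$

Let $\mathbb X_1$ and $\mathbb X_\infty$ be the sets where the total mass is $1$ and $\infty$. A *directing measure* is a sum $\lambda=\phi+\xi$ with $\int\omega\,d\lambda<\infty$, where $\phi$ is a simple counting measure on $\mathbb X_1$ and $\xi$ is a diffuse measure on $\mathbb X_\infty$.

Let $P_{\rho,\lambda}$ be the law of

$$\sum_{x\in\phi}S_x\delta_x+\int s\,\delta_x\,N(dx\,ds),$$

where $S_x\sim\rho(\cdot\mid x)$, the process $N$ is Poisson with intensity $\xi(dx)\rho(ds\mid x)$, and all of these are independent. The condition $\int\omega\,d\lambda<\infty$ is equivalent to almost sure finiteness of the total mass.

**Definition.** A random measure is *directed* by $(\rho,\Lambda)$ if its law is $\mathsf E\,P_{\rho,\Lambda}$, where $\rho$ is a jump kernel and $\Lambda=\Phi+\Xi$ is a random directing measure.

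The joint law of $(\Phi,\Xi)$ is arbitrary. If $\Lambda$ may vanish, we condition the prior on $\Lambda\ne0$, which does not affect the posterior.

Let $\rho_u(ds\mid x)=e^{-us}\rho(ds\mid x)$, renormalised on $\mathbb X_1$. Comparing Laplace functionals gives the usual tilting identity

$$e^{-u|\mu|}P_{\rho,\lambda}(d\mu)=L_u(\lambda)\,P_{\rho_u,\lambda}(d\mu),\tag{1}$$

where

$$L_u(\lambda)=\prod_{x\in\phi}\int e^{-us}\rho(ds\mid x)\;\exp\Big\{-\iint(1-e^{-us})\rho(ds\mid x)\,\xi(dx)\Big\}.$$

It holds for all $u\ge0$, and for $u=-1$ whenever $L_{-1}(\lambda)<\infty$. In the latter case $\lambda$ does not charge the set where $\int(e^s-1)\rho(ds\mid x)=\infty$, and on that set we define $\rho_{-1}=\delta_1$.

**Example 1 (Known priors).** If $\rho(\cdot\mid x)=H$ is a fixed probability, we obtain the priors of BACG. A non-random $\Lambda$ gives a completely random measure.

**Example 2 (Infinitely many repulsive atoms).** Let $\Phi$ be a simple point process on $\mathbb R^d$ with bounded intensity, such as a stationary determinantal or hard-core process. Take $\rho(\cdot\mid x)={\rm Gamma}(a(x),1)$ with $a>0$ integrable.

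**Example 3 (Infinitely many attractive atoms).** Let $\rho$ be a fixed infinite Lévy measure, and let $\Xi(dx)=g(x)dx$ for an integrable random field $g\geq 0$ on $\mathbb R^d$, such as a shot noise.

## 3 Bayesian analysis of normalised random measures

We start from an identity that holds for every prior.

**Proposition 1.** *For a partition $\pi$ with block sizes $n_1,\dots,n_k$,*

$$\mathsf P(\tilde\pi=\pi,\ \mathbf Y^*\in d\mathbf x,\ \mathbf S^*\in d\mathbf s,\ \tilde\mu'\in d\nu,\ U_n\in du)=\frac{u^{n-1}}{\Gamma(n)}e^{-u|\nu|}\prod_{j=1}^ks_j^{n_j}e^{-us_j}\,C_k(d\mathbf x\,d\mathbf s\,d\nu)\,du.\tag{2}$$

*Moreover, $\mathsf P(Y_{n+1}\in A\mid\mathbf Y)=n^{-1}\mathsf E\big[U_n\,\mathsf E[\tilde\mu(A)\mid\mathbf Y,U_n]\,\big|\,\mathbf Y\big]$.*

Thus $\mathsf E[\tilde\mu\mid\mathbf Y,U_n]$ supplies the predictive weights. In the restaurant metaphor, table $j$ has weight $\mathsf E[S_j^*\mid\mathbf Y,U_n]$.

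### 3.1 Posterior, marginal and predictive distributions

Let $\tilde\mu$ be directed by $(\rho,\Lambda)$, and put $\kappa(u,m,x)=\int s^me^{-us}\rho(ds\mid x)$. Write $\Lambda_{-\mathbf x}$ for the restriction of $\Lambda$ to $\mathbb X\setminus\{x_1,\dots,x_k\}$, and $\Lambda^{(k)}$ for the restriction of $\Lambda^{\otimes k}$ to tuples of distinct points. Define

$$D_{k,u}(d\mathbf x\,d\lambda)=\mathsf E\big[\Lambda^{(k)}(d\mathbf x)\,L_u(\Lambda_{-\mathbf x})\,\mathbf 1\{\Lambda_{-\mathbf x}\in d\lambda\}\big].$$

Its first marginal $V_{k,u}$ is $\sigma$-finite, as shown in Appendix B.2. Hence $D_{k,u}=V_{k,u}(d\mathbf x)D_{k,u}(d\lambda\mid\mathbf x)$ for a probability kernel $D_{k,u}(\cdot\mid\mathbf x)$.

**Theorem 1.** *Let $\tilde\mu$ be directed by $(\rho,\Lambda)$.*

*(i) Given $\mathbf Y$ and $U_n=u$, the variables $S_1^*,\dots,S_k^*,\tilde\mu'$ are independent. The law of $S_j^*$ is proportional to $s^{n_j}e^{-us}\rho(ds\mid Y_j^*)$. The measure $\tilde\mu'$ is directed by $(\rho_u,\Lambda')$, where $\Lambda'\sim D_{k,u}(\cdot\mid\mathbf Y^*)$.*

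*(ii) The marginal law is*

$$\mathsf P(\tilde\pi=\pi,\ \mathbf Y^*\in d\mathbf x,\ U_n\in du)=\frac{u^{n-1}}{\Gamma(n)}\prod_{j=1}^k\kappa(u,n_j,x_j)\,V_{k,u}(d\mathbf x)\,du.\tag{3}$$

*(iii) The predictive weights are*

$$\mathsf E[\tilde\mu(dy)\mid\mathbf Y,U_n=u]=\sum_{j=1}^k\frac{\kappa(u,n_j+1,Y_j^*)}{\kappa(u,n_j,Y_j^*)}\delta_{Y_j^*}(dy)+\Big(\int s\,\rho_u(ds\mid y)\Big)\mathsf E\Lambda'(dy).$$

When $\rho=H$, the process $\Lambda'$ is the reduced Palm version of $\Phi$, reweighted by one factor $\int e^{-us}H(ds)$ per point. This recovers Theorems 1–3 of BACG.

**Example 2 (continued).** Here $S_j^*\sim{\rm Gamma}(n_j+a(Y_j^*),1+u)$. The unobserved atoms follow the reduced Palm law of $\Phi$, reweighted by $(1+u)^{-\sum_xa(x)}$.

**Example 3 (continued).** The measure $\tilde\mu'$ is again of Cox type. The law of $g$ is reweighted by $L_u(\Xi)\prod_jg(Y_j^*)$.

### 3.2 Characterisation of the product form

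**Theorem 2.** *Let $\tilde\mu$ be any purely atomic random measure with $0<T<\infty$. The following are equivalent.*

*(a) $\tilde\mu$ is directed.*

*(b) The posterior has product form for every $n$.*

*(c) For some $n\ge1$, on the event $K_n=1$, the jump $S_1^*$ is independent of $\tilde\mu'$ given $(\mathbf Y,U_n)$.*

*(d) There is a measurable $g$ such that $\mathsf E[S_1^*\mid\mathbf Y,U_n]=g(U_n,n_1,Y_1^*)$ for every $n$.*

*(e) Formula (3) holds for all $n$ and $\pi$, for some positive measurable function $\kappa$ and some kernels $u\mapsto V_{k,u}$.*

Condition (d) is a sufficientness postulate: given $U_n$, the weight of a table depends only on its own size and dish.

**Corollary 1.** *Suppose that the posterior has product form and that the law of $S_1^*$ given $(Y_1,U_1)$ does not depend on $Y_1$. Then exactly one of the following holds.*

*(i) The atoms form a finite simple point process, and the jumps are i.i.d. marks.*

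*(ii) There are an infinite Lévy measure $\rho_0$ and a finite diffuse random measure $\Xi$ such that, given $\Xi$, the measure $\tilde\mu$ is completely random with intensity $\Xi(dx)\rho_0(ds)$.*

*In case (ii), almost surely every atom is a limit of other atoms. Moreover, $\Psi_{\tilde\mu}(B)$ is mixed Poisson for all $\varepsilon>0$ and all Borel sets $B\subset\mathbb X\times(\varepsilon,\infty)$.*

Case (i) is the class of BACG. Mixed Poisson counts are never underdispersed, so case (ii) cannot be repulsive. An infinite repulsive mixture with a product-form posterior must therefore let its jump law vary with location, as Example 2 does.

## 4 Posteriors without the latent variable

Put $W_j^*=\tilde p\{Y_j^*\}$ and $\tilde p'=\tilde\mu'/|\tilde\mu'|$, with $\tilde p'=0$ if $\tilde\mu'=0$. We call $\tilde p$ *neutral* if, for $n=1$, the weight $W_1^*$ is independent of $\tilde p'$ given $Y_1$. This property involves $\tilde p$ alone.

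Given measurable real functions $a,\theta$ on $\mathbb X$ with $-1<a<\theta$, consider the jump kernel

$$\rho^a(ds\mid x)=s^{a(x)-1}e^{-s}ds,\qquad\text{divided by }\Gamma(a(x))\text{ where }a(x)>0.$$

Let $\lambda=\phi+\xi\neq0$ be a directing measure for $\rho^a$ such that $\theta$ equals a constant $\vartheta$, $\lambda$-a.e. Set $\alpha=a\phi+\mathbf 1_{\{a=0\}}\xi$. We use two types of law.

**(D)** If $\lambda\{a<0\}=0$ and $\alpha(\mathbb X)=\vartheta$: the Dirichlet process with parameter $\alpha$.

**(S)** If $\lambda\{a<0\}>0$ and $|\mu|^{-\vartheta}e^{|\mu|}P_{\rho^a,\lambda}(d\mu)$ is a finite measure: the law of $\mu/|\mu|$ under the normalisation of this measure.

There is also an exceptional type. It is defined from a Borel set $\mathbb X_0$ and a probability kernel $G$ from $\mathbb X_0$ to $(0,1]$.

**(E)** The atoms form a fixed subset of $\mathbb X_0$, and the weight of each atom $x$ has law $G_x$. Either there are exactly two atoms, or all weights are non-random.

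**Theorem 3.** *A discrete random probability measure is neutral if and only if, for some $a,\theta,\mathbb X_0,G$, its law is a mixture of laws of type (E) and of laws of types (D) and (S) with $\lambda(\mathbb X_0)=0$.*

*In that case, for every $n$ and given $\mathbf Y$ with $Y_1\notin\mathbb X_0$,*

$$\Big(W_1^*,\dots,W_k^*,1-\sum_jW_j^*\Big)\sim{\rm Dirichlet}\Big(n_1+a(Y_1^*),\dots,n_k+a(Y_k^*),\ \theta(Y_1)-\sum_ja(Y_j^*)\Big),\tag{4}$$

*independently of $\tilde p'$. A zero parameter means that the corresponding coordinate vanishes.*

The mixing law is unrestricted, so the atoms may interact. Even so, (4) gives the linear prediction rule

$$\mathsf P(Y_{n+1}=Y_j^*\mid\mathbf Y)=\frac{n_j+a(Y_j^*)}{n+\theta(Y_1)}.$$

**Example 4 (Repulsive Dirichlet priors).** The projection determinantal priors with gamma jumps of Song et al. (2025) are mixtures of type (D) with constant $a>0$.

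**Example 5 (Location-dependent discount).** Let $a=-\sigma$, where $\sigma:\mathbb X\to(0,1)$ is bounded away from $0$ and $1$. Let $\vartheta\ge0$, and let $\xi\neq 0$ be finite and diffuse. By (1), $e^{|\mu|}P_{\rho^a,\xi}$ is proportional to the law of the completely random measure with intensity $s^{-1-\sigma(x)}ds\,\xi(dx)$. The Laplace transform of its total mass is $O(\exp(-cu^{\inf\sigma}))$ for some $c>0$, so all negative moments are finite and (S) applies. For constant $\sigma$ this is the polynomial tilting of Pitman and Yor (1997). In general, table $j$ has predictive probability $(n_j-\sigma(Y_j^*))/(n+\vartheta)$.

## 5 Discussion and future works

Theorem 2 identifies what a product-form posterior costs. The locations may interact freely, but the jumps must be drawn from a fixed kernel. Theorem 3 shows that, apart from the exceptional type, dispensing with $U_n$ forces that kernel to be of generalised gamma form.

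The law of $\Lambda'$ is only as explicit as the Palm measures of $\Lambda$, so efficient simulation remains a model-specific task. Priors outside the directed class may also become tractable under other augmentations, and these are not classified here.

## A Preparatory lemmas

In Lemmas A.1 and A.2, $\rho$ is a jump kernel with $\int s\rho(ds\mid x)<\infty$ for every $x$. Further, $P$ is a possibly infinite measure on $\mathbb M\setminus\{0\}$ such that

$$\int(|\mu|+|\mu|^2)\,dP<\infty,\qquad C_1(dx\,ds\,d\nu)=\rho(ds\mid x)\,C'(dx\,d\nu)\tag{5}$$

for some measure $C'$.

Let $\Phi_\varepsilon(\mu)$ be the finite set of atoms of mass greater than $\varepsilon$. Let $\mathcal G_\varepsilon$ be the $\sigma$-field on $\mathbb M$ generated by $\Phi_\varepsilon$ and by the restriction of $\mu$ to the complement of $\Phi_\varepsilon$. These $\sigma$-fields decrease as $\varepsilon\downarrow0$.

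A measurable function $Z$ is *invariant* if $Z(\nu+s\delta_x)$ does not depend on $s>0$ whenever $\nu\{x\}=0$. The invariant functions are exactly those measurable with respect to $\mathcal G=\bigcap_\varepsilon\mathcal G_\varepsilon$. Indeed, an invariant function is unchanged when all masses on $\Phi_\varepsilon$ are reset to $1$. Conversely, $\mathcal G_\varepsilon$ does not distinguish two values of $s$ above $\varepsilon$.

In both proofs we divide $\rho(\cdot\mid x)$ by its first moment and adjust $C'$, so that $\int s\rho(ds\mid x)=1$. On $\mathbb X_1$ the kernel then has some finite mass $r(x)$. On $\mathbb X_\infty$ the rescaling is absorbed into the directing measure. Put

$$r_\varepsilon(x)=\rho((\varepsilon,\infty)\mid x)\le1/\varepsilon,\qquad H_\varepsilon(ds\mid x)=\mathbf 1\{s>\varepsilon\}\rho(ds\mid x)/r_\varepsilon(x).$$

By (5), $r_\varepsilon>0$ on $\Phi_\varepsilon$, $P$-a.e.

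**Lemma A.1.** *On $\{\Phi_\varepsilon\ne\emptyset\}$, a set of finite measure, the masses at the points $x\in\Phi_\varepsilon$ are independent given $\mathcal G_\varepsilon$, with laws $H_\varepsilon(\cdot\mid x)$.*

*Proof.* Fix a Borel linear order on $\mathbb X$. On $\{\#\Phi_\varepsilon=k\}$, list these atoms and their masses as $(X_j,S_j)_{j\le k}$. The condition that $x$ is the $j$-th of exactly $k$ such atoms of $\nu+s\delta_x$ has the form "$s>\varepsilon$ and $(x,\nu)\in A$". So for $f,b\ge0$, (5) gives

$$\int_{\#\Phi_\varepsilon=k}f(S_j)\,b(X_j,\mu-S_j\delta_{X_j})\,dP=\int_Ab(x,\nu)\,r_\varepsilon(x)\,H_\varepsilon(f\mid x)\,C'(dx\,d\nu).$$

Comparing with the case $f=1$ shows that $S_j$ has conditional law $H_\varepsilon(\cdot\mid X_j)$ given $\mathcal G_\varepsilon$ and all the other $S_i$. Integrating out $S_1,\dots,S_k$ in turn proves the claim. ∎

**Lemma A.2.** *Assume (5). Suppose that $P$ is finite, or that $P$-a.e. $\mu$ has at least two atoms. Then there is an invariant map $\mu\mapsto\Lambda(\mu)$ into the directing measures such that*

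$$\int ZF\,dP=\int Z(\mu)\Big(\int F\,dP_{\rho,\Lambda(\mu)}\Big)P(d\mu)\tag{6}$$

*for all invariant $Z\ge0$ and all measurable $F\ge0$.*

*Proof.* Limits in $\varepsilon$ are taken along $\varepsilon=1/m$.

*Step 1: reduction to finite $P$.* Suppose that there are always at least two atoms. Fix $\delta>0$ and let $N=\#\Phi_\delta\le|\mu|/\delta$, so that $N\in L^2(P)$.

Let $M_\varepsilon$ be the orthogonal projection of $N$ onto $L^2(\mathcal G_\varepsilon)$. These subspaces decrease, so $M_\varepsilon$ converges in $L^2$ to some $M$. An upper limit along a subsequence gives an invariant version of $M$.

For $\varepsilon\le\delta$, Lemma A.1 shows that $N$ is conditionally a sum of independent Bernoulli variables with total mean $M_\varepsilon$. Both $N$ and $M_\varepsilon$ vanish when $\Phi_\varepsilon$ is empty. Hence

$$\int_{M=0}N(N-1)\,dP\le\int_{M=0}M_\varepsilon^2\,dP\longrightarrow0.$$

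Thus $\{N\ge2\}$ is covered, up to a null set, by the invariant sets $\{M>1/j\}$, which have finite measure.

Letting $\delta\downarrow0$, we partition the space, up to a null set, into countably many invariant sets of finite measure. Restriction to an invariant set preserves (5). We may therefore assume that $P$ is a probability, and we write $\mathsf E$ for its expectation.

*Step 2: the conditional intensity.* Define the finite random measure $\eta=\mathsf E[\mu\mid\mathcal G]$ through a regular conditional distribution, and let $\bar\eta=\mathsf E\mu$. For $g\ge0$ put $\rho g(x)=\int g(x,s)\rho(ds\mid x)$. If $Z\ge0$ is invariant, then (5) gives

$$\mathsf E[Z\,\Psi_\mu(g)]=\int Z(\nu+\delta_x)\,\rho g(x)\,C'(dx\,d\nu).$$

The right side is unchanged when $g(x,s)$ is replaced by $s\,\rho g(x)$, and this replacement turns $\Psi_\mu(g)$ into $\int\rho g\,d\mu$. Hence

$$\mathsf E[\Psi_\mu(g)\mid\mathcal G]=\int\rho g\,d\eta.\tag{7}$$

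In particular, $\Psi_\mu$ has intensity $\bar\eta(dx)\rho(ds\mid x)$.

*Step 3: the conditional Laplace functional.* Let $f(x,s)\ge0$ vanish for $s\le\delta$, and put $q=\rho(1-e^{-f})\le r_\delta\le1/\delta$. For $\varepsilon\le\delta$ let $p_\varepsilon=q/r_\varepsilon\in[0,1]$, with $0/0=0$. By Lemma A.1,

$$\mathsf E[e^{-\Psi_\mu(f)}\mid\mathcal G_\varepsilon]=\prod_{x\in\Phi_\varepsilon}(1-p_\varepsilon(x)).\tag{8}$$

By reverse martingale convergence, the left side tends to $\mathsf E[e^{-\Psi_\mu(f)}\mid\mathcal G]$ in $L^1$. On the right we treat $\mathbb X_1$ and $\mathbb X_\infty$ separately, using $|\prod b_i-\prod c_i|\le\sum|b_i-c_i|$ for $b_i,c_i\in[0,1]$.

Let $\Phi$ be the set of all atoms of $\mu$ in $\mathbb X_1$; it is invariant. The $L^1$ distance between the $\mathbb X_1$ part of (8) and $\prod_{x\in\Phi}(1-q(x)/r(x))$ is at most

$$\int_{\mathbb X_1}\Big\{r_\varepsilon\Big(p_\varepsilon-\frac qr\Big)+(r-r_\varepsilon)\frac qr\Big\}d\bar\eta=2\int_{\mathbb X_1}q\Big(1-\frac{r_\varepsilon}r\Big)d\bar\eta\longrightarrow0.$$

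Next let $\Sigma_\varepsilon=\sum_{x\in\Phi_\varepsilon\cap\mathbb X_\infty}p_\varepsilon(x)$. Since $|1-p-e^{-p}|\le p^2$, the $L^1$ distance between the $\mathbb X_\infty$ part of (8) and $e^{-\Sigma_\varepsilon}$ is at most $\int_{\mathbb X_\infty}q^2/r_\varepsilon\,d\bar\eta$. The integrand is bounded by $1/\delta$, and $r_\varepsilon\to\infty$ on $\mathbb X_\infty$, so this tends to zero.

By Lemma A.1, $\Sigma_\varepsilon=\mathsf E[\Psi_\mu(g)\mid\mathcal G_\varepsilon]$ for $g=\mathbf 1_{\mathbb X_\infty}(1-e^{-f})$. By (7), it converges in $L^1$ to $\int_{\mathbb X_\infty}q\,d\eta$. Therefore

$$\mathsf E[e^{-\Psi_\mu(f)}\mid\mathcal G]=\prod_{x\in\Phi}\Big(1-\frac{q(x)}{r(x)}\Big)\exp\Big(-\int_{\mathbb X_\infty}q\,d\eta\Big).$$

*Step 4: identification.* The right side is the Laplace functional of the sum of two independent processes. The first is $\Phi$ with independent marks of laws $\rho(\cdot\mid x)/r(x)$. The second is Poisson with intensity $\mathbf 1_{\mathbb X_\infty}\eta(dx)\rho(ds\mid x)$. The conditional mean of the total mass is $\sum_{x\in\Phi}1/r(x)+\eta(\mathbb X_\infty)$, whose expectation is $\bar\eta(\mathbb X)<\infty$.

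Multiply by a bounded invariant $Z\geq 0$ and integrate. The functions $f$ above, for all $\delta>0$, determine finite measures on the configurations that are finite on every $\mathbb X\times(\delta,\infty)$. This proves (6) with $\Lambda=\Phi+\mathbf 1_{\mathbb X_\infty}\eta$, first for bounded $Z$ and then by monotone convergence.

Finally, an atom of $\eta$ in $\mathbb X_\infty$ would produce infinitely many points with the same location. The configuration $\Psi_\mu$ has no repeated locations, so $\eta$ is almost surely diffuse there. Thus $\Lambda$ is a directing measure. ∎

The next lemma is classical (Darroch and Ratcliff, 1971; Fabius, 1973). We include a proof that covers the degenerate case.

**Lemma A.3.** *Let $W_1,W_2,W_3>0$ sum to one. Suppose that $W_1$ is independent of $W_2/(1-W_1)$ and that $W_2$ is independent of $W_1/(1-W_2)$. Then $(W_1,W_2,W_3)$ is constant or Dirichlet distributed.*

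*Proof.* Let $m(i,j,l)=\mathsf E[W_1^iW_2^jW_3^l]$. Let $p_1,p_2,p_3$ be the factors by which $m$ changes when $i$, $j$ or $l$ increases by one. They sum to one.

The first assumption gives a factorisation $m=A(i,j+l)B(j,l)$. So $p_1$ depends only on $(i,j+l)$, and $p_2/p_3=g(j,l)$ for some $g$. Symmetrically, $p_2$ depends only on $(j,i+l)$, and $p_1/p_3=f(i,l)$.

Computing $m(i+1,j+1,l)/m(i,j,l+2)$ in two ways gives

$$f(i,l)\,g(j,l+1)=g(j,l)\,f(i,l+1).$$

Hence $f(i,l+1)/f(i,l)=g(j,l+1)/g(j,l)$ depends only on $l$. It follows that $(p_1,p_2,p_3)\propto(\alpha_i,\beta_j,\gamma_l)$ for three positive sequences.

The conditions on $p_1$ and $p_2$ now say that $\beta_j+\gamma_l$ depends only on $j+l$, and $\alpha_i+\gamma_l$ only on $i+l$. So the three sequences are arithmetic with a common difference $d$, and positivity gives $d\ge0$. If $d=0$, the moments are those of a constant vector. Otherwise they are those of ${\rm Dirichlet}(\alpha_0/d,\beta_0/d,\gamma_0/d)$. ∎

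## B Proofs of the main results

### B.1 Proof of Proposition 1

Given $\tilde\mu$, the event $\{\tilde\pi=\pi,\mathbf Y^*=\mathbf x\}$ has probability $T^{-n}\prod_j\tilde\mu\{x_j\}^{n_j}$, and $U_n$ has density $T^nu^{n-1}e^{-uT}/\Gamma(n)$. Multiply these, sum over tuples of distinct atoms and take expectations to obtain (2). The second claim follows from $\mathsf E[U_n\mid\tilde\mu,\mathbf Y]=n/T$. ∎

### B.2 Proof of Theorem 1

The multivariate Mecke formula (Last and Penrose, 2017, Theorem 4.4) states that the $k$-th reduced Campbell measure of a Poisson process is the product of the $k$-th power of its intensity and its own law. Apply it to the coordinates in $\mathbb X_\infty$, and use independence of the marks for those in $\mathbb X_1$. The Campbell measure of $P_{\rho,\lambda}$ is then

$$\lambda^{(k)}(d\mathbf x)\prod_j\rho(ds_j\mid x_j)\,P_{\rho,\lambda_{-\mathbf x}}(d\nu).\tag{9}$$

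Averaging over $\Lambda$ and using (1), we get

$$e^{-u|\nu|}C_k(d\mathbf x\,d\mathbf s\,d\nu)=\prod_j\rho(ds_j\mid x_j)\int_\lambda P_{\rho_u,\lambda}(d\nu)\,D_{k,u}(d\mathbf x\,d\lambda).$$

In particular $\int\prod_j\kappa(u,1,x_j)\,V_{k,u}(d\mathbf x)\le\mathsf E[T^ke^{-uT}]<\infty$, so $V_{k,u}$ is $\sigma$-finite. The disintegrations can be chosen jointly measurable in $(u,\mathbf x)$, since $D_{k,u}$ has density $L_u/L_1$ with respect to $D_{k,1}$.

Substituting the last display into (2) gives (i) and (ii). Taking expectations in (i) gives (iii). ∎

### B.3 Proof of Theorem 2

Theorem 1 gives (a)⇒(b) and (a)⇒(e), and (b)⇒(c) is immediate.

**(c)⇒(a).** Disintegrate the finite measure $se^{-s-|\nu|}C_1$ as $\beta(dx)Q_x(ds\,d\nu)$, with $Q$ a probability kernel. By (2), on $\{K_n=1\}$ the law of $(Y_1,U_n)$ is equivalent to $\beta(dx)\,du$. The conditional law of $(S_1^*,\tilde\mu')$ is proportional to

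$$s^{n-1}e^{(1-u)s}\,e^{(1-u)|\nu|}\,Q_x(ds\,d\nu).$$

By (c) and Fubini's theorem, there is a $u$ for which this is a product measure for $\beta$-a.e. $x$. The density is a positive function of $s$ times a positive function of $\nu$. So $Q_x$ is the product of its marginals, say $F_x(ds)R_x(d\nu)$.

The finite measure $P^\circ=e^{-|\mu|}P$ therefore has Campbell measure $s^{-1}F_x(ds)\,\beta(dx)R_x(d\nu)$. It satisfies (5) with the jump kernel $\rho(ds\mid x)=s^{-1}F_x(ds)$, normalised wherever its mass is finite. By Lemma A.2, $P^\circ=\int P_{\rho,\lambda}\,\Pi(d\lambda)$ for a finite measure $\Pi$.

Since $\int L_{-1}\,d\Pi=\int e^{|\mu|}dP^\circ=1$, we have $L_{-1}<\infty$, $\Pi$-a.e. Identity (1) now gives

$$P=\int P_{\rho_{-1},\lambda}\,L_{-1}(\lambda)\,\Pi(d\lambda),$$

so $\tilde\mu$ is directed.

**(e)⇒(d).** Let $\pi^+$ be obtained from $\pi$ by adding $n+1$ to the first block. Consider the law of $(\mathbf Y^*,U_{n+1})$ on $\{\tilde\pi=\pi^+\}$ and the law of $(\mathbf Y^*,U_n)$ on $\{\tilde\pi=\pi\}$. By (2), the first has density $(u/n)\,\mathsf E[S_1^*\mid\mathbf Y,U_n=u]$ with respect to the second. By (3), this density is $(u/n)\,\kappa(u,n_1+1,x_1)/\kappa(u,n_1,x_1)$.

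**(d)⇒(c).** Fix $m\ge1$ and $l\ge0$, and let $n=m+l$. Consider the event that $Y_1=\dots=Y_m$ and that $\mathbf Z=(Y_{m+1},\dots,Y_n)$ avoids $Y_1$. As in (2), the law of $(Y_1,\ S_1^*,\ \tilde\mu-S_1^*\delta_{Y_1},\ \mathbf Z,\ U_n)$ on this event is

$$\frac{u^{n-1}}{\Gamma(n)}\,s^{m-1}\nu^{\otimes l}(d\mathbf z)\times se^{-u(s+|\nu|)}C_1(dx\,ds\,d\nu)\,du.$$

The second factor is the law of $(Y_1,S_1^*,\tilde\mu',U_1)$ for a sample of size one. Write $\mathsf E'$ for conditional expectation given $(Y_1,U_1)$ under that law.

Test (d) against products of a nonnegative function of $(Y_1,U_n)$ and a bounded function $h(\mathbf Z)\ge0$. This gives

$$\mathsf E'[(S_1^*)^m\,\tilde\mu'^{\otimes l}(h)]=g(U_1,m,Y_1)\,\mathsf E'[(S_1^*)^{m-1}\,\tilde\mu'^{\otimes l}(h)].$$

Iterating in $m$ and comparing with the case $l=0$, we obtain

$$\mathsf E'[(S_1^*)^m\,\tilde\mu'^{\otimes l}(h)]=\mathsf E'[(S_1^*)^m]\;\mathsf E'[\tilde\mu'^{\otimes l}(h)].$$

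Almost surely this holds for all $m$ and $l$, and for all indicators $h$ of rectangles with sides in a countable generating algebra.

The variable $U_1T$ is standard exponential, so $\mathsf E'[e^{U_1T/2}]<\infty$ almost surely. The conditional law of $(S_1^*,\tilde\mu'(A_1),\dots,\tilde\mu'(A_j))$ is therefore determined by its moments. Hence (c) holds with $n=1$. ∎

### B.4 Proof of Corollary 1

By Theorem 2, $\tilde\mu$ is directed. By Theorem 1(i), $\rho(\cdot\mid x)=c(x)\rho_0$ for a fixed measure $\rho_0$, outside a set that is null for the law of $Y_1$. Almost surely $\Lambda$ does not charge that set.

If $\rho_0$ is finite, then $\rho$ is a fixed probability, and $\int\omega\,d\Phi<\infty$ makes $\Phi$ finite. This is (i). Otherwise we absorb $c$ into $\Xi$ and obtain (ii). Counts are then Poisson given $\Xi$. Almost surely, each set in a countable base of $\mathbb X$ contains either no atoms or infinitely many. ∎

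### B.5 Proof of Theorem 3

**Sufficiency and (4).** It is enough to treat a single component of the mixture. The conditional laws of the weights found below depend only on $\mathbf Y$, and not on the component, so they and the independence survive mixing.

For type (E), given $Y_1=x$, the remainder $\tilde p'$ is non-random and $W_1^*$ has law proportional to $wG_x(dw)$.

For type (D), the posterior is the Dirichlet process with parameter $\alpha+\sum_i\delta_{Y_i}$ (Ferguson, 1973). Since $\alpha\{Y_j^*\}=a(Y_j^*)$, its representation as a normalised gamma process gives (4) and the independence.

For type (S), put $a_j=a(Y_j^*)$. By (9), the posterior of $(\mathbf S^*,\tilde\mu')$ given $\mathbf Y$ is proportional to

$$\Big(|\nu|+\sum_js_j\Big)^{-\vartheta-n}\prod_js_j^{n_j+a_j-1}\,d\mathbf s\;e^{|\nu|}P_{\rho^a,\lambda_{-\mathbf Y^*}}(d\nu).$$

Here $\nu\ne0$, because $\lambda\{a<0\}>0$. Substitute $s_j=|\nu|w_j/w_0$ with $w_0=1-\sum_jw_j$. The Jacobian is $|\nu|^kw_0^{-k-1}$, and the measure becomes

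$$w_0^{\vartheta-\sum_ja_j-1}\prod_jw_j^{n_j+a_j-1}\,d\mathbf w\ \times\ |\nu|^{\sum_ja_j-\vartheta}e^{|\nu|}P_{\rho^a,\lambda_{-\mathbf Y^*}}(d\nu).$$

This proves (4) and the independence.

**Necessity.** By neutrality, $(Y_1,W_1^*,\tilde p')$ has a law of the form $\beta(dx)F_x(dw)R_x(dq)$. Let $\mathbb X_0$ be the Borel set where $F_x$ is not a beta law. Off $\mathbb X_0$, define $a$ and $\theta$ by

$$F_x={\rm Beta}\big(1+a(x),\ \theta(x)-a(x)\big).$$

On $\mathbb X_0$ set $(a,\theta)=(1,2)$. Let $G_x$ be the normalisation of $w^{-1}F_x(dw)$ where this measure is finite, and $\delta_1$ elsewhere.

*Step 1: separating the exceptional part.* Let $M$ be the number of atoms of $\tilde p$. For $n=1$ it is a function of $\tilde p'$. The event $\{W_1^*=1\}=\{\tilde p'=0\}$ is conditionally independent of itself, so $F_x\{1\}\in\{0,1\}$ for $\beta$-a.e. $x$. In particular, when $M=1$ the only atom has $F_x=\delta_1$.

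Draw a second observation and put $W_i=\tilde p\{Y_i\}$. On $\{Y_1\ne Y_2\}$, the joint law of $Y_1$, $W_1$, the renormalised remainder after $Y_1$, and $Y_2$ is

$$\beta(dx)\,(1-w)F_x(dw)\,R_x(dq)\,q(dy).$$

So, given $Y_1=x$, $Y_2=y$ and $M$, the weight $W_1$ has law proportional to $(1-w)F_x(dw)$ and is independent of $W_2/(1-W_1)$. By exchangeability, the same holds with the indices reversed.

If $M\ge3$, Lemma A.3 shows that either $F_x$ and $F_y$ are both point masses, or $(W_1,W_2,1-W_1-W_2)$ is ${\rm Dirichlet}(c_1,c_2,c_3)$. If $M=2$ and one of $F_x,F_y$ is a beta law, the latter alternative holds with $c_3=0$.

In the Dirichlet case, $F_x(dw)\propto w^{c_1-1}(1-w)^{c_2+c_3-2}dw$, and symmetrically for $F_y$. Both are then beta laws, and

$$\theta(x)=c_1+c_2+c_3-2=\theta(y).$$

Given $\tilde p$, every pair of atoms is sampled with positive probability. Hence, almost surely, one of the following occurs.

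1. All atoms lie in $\mathbb X_0$, and either $M=2$ or $F_x$ is a point mass at every atom.
2. No atom lies in $\mathbb X_0$, $M\ge2$, and $\theta$ has a common value $\vartheta=\vartheta(\tilde p)$ on the atoms.

On the first event, condition on the set of atoms. If $M=2$, the factorisation $\beta F R$ shows that the weight of $x$ has law $G_x$. Otherwise each weight is fixed by $F_x=G_x$. This part of the law is a mixture of type (E). Call the second event $\Omega_1$.

*Step 2: attaching a total mass.* Put $b(\vartheta)=1/\{\Gamma(\vartheta+1)+\Gamma(\vartheta+2)\}$, and define a possibly infinite measure $P$ on $\mathbb M$ by

$$\int F\,dP=\mathsf E\Big[\mathbf 1_{\Omega_1}\,b(\vartheta)\int_0^\infty F(t\tilde p)\,t^{\vartheta-1}e^{-t}\,dt\Big].\tag{10}$$

Then $\int(|\mu|+|\mu|^2)\,dP\le1$.

In the Campbell measure of $P$ we have $s=tw$ and $\nu=t'q$, with $t'=t(1-w)$. Apart from $\beta(dx)R_x(dq)$ and a factor depending only on $x$, this measure is

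$$t^{\theta-1}e^{-t}w^{a-1}(1-w)^{\theta-a-1}\,dt\,dw=s^{a-1}e^{-s}\,ds\;\,t'^{\,\theta-a-1}e^{-t'}\,dt',$$

where $a=a(x)$ and $\theta=\theta(x)$. Thus (5) holds with $\rho^a$, and Lemma A.2 provides $\Lambda(\mu)$.

Under $P_{\rho^a,\lambda}$, a Borel set $B$ almost surely contains an atom if $\lambda(B)>0$, and almost surely contains none otherwise. Apply this to $\mathbb X_0$ and to the sets $\{\theta<c\}$, $\{\theta>c\}$, $\{a<0\}$, $\{a\le c\}$ with $c$ rational. For $P$-a.e. $\mu$, the measures $\mu$ and $\Lambda(\mu)$ charge the same sets in this list. In particular, $\Lambda(\mathbb X_0)=0$ and $\theta=\vartheta$, $\Lambda$-a.e.

The function $\vartheta$ and the set $A=\{\mu:\mu\{a<0\}=0\}$ are invariant and are unchanged by scaling.

*Step 3: the set $A$ gives type (D).* Here $\vartheta>0$. Consider the finite measure $\mathbf 1_AP/\{b(\vartheta)\Gamma(\vartheta)\}$. Under it, $\mu/|\mu|$ has the law of $\tilde p$ restricted to $\Omega_1\cap\{\tilde p\in A\}$, and $|\mu|\sim{\rm Gamma}(\vartheta,1)$ given $\vartheta$.

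By (6), given $\mathcal G$ the measure $\mu$ is a gamma process with shape measure $\alpha$. So $|\mu|\sim{\rm Gamma}(\alpha(\mathbb X),1)$, and $\mu/|\mu|$ is a Dirichlet process with parameter $\alpha$. Comparing the first two moments of $|\mu|$ gives

$$\mathsf E[\alpha(\mathbb X)\mid\vartheta]=\vartheta,\qquad \mathsf E[\alpha(\mathbb X)^2\mid\vartheta]=\vartheta^2.$$

Hence $\alpha(\mathbb X)=\vartheta$.

*Step 4: the complement of $A$ gives type (S).* We construct an invariant $h\ge0$, vanishing on $A$, such that

$$\int_0^\infty h(t\tilde p)\,\frac{dt}t=1\quad\text{a.s. on }\Omega_1\cap\{\tilde p\notin A\}.\tag{11}$$

Let $\sigma=-a$ and $B_i=\{\sigma\ge1/i\}$, and define

$$J_i(\mu)=\limsup_{l\to\infty}\sum_{x\in B_i}\sigma(x)\,2^{-l\sigma(x)}\,\mathbf 1\{\mu\{x\}>2^{-l}\}.$$

This function is invariant, and $J_i(t\mu)$ is nondecreasing in $t$. Shifting $l$ by one gives

$$2^{1/i}J_i(\mu)\le J_i(2\mu)\le2J_i(\mu).\tag{12}$$

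We have $\lambda(B_i)<\infty$ for every directing measure, because $\omega\ge1-e^{-1}$ on $B_i$. Under $P_{\rho^a,\lambda}$ the $l$-th sum is a Poisson integral. Its mean is

$$\int_{B_i}\int_1^\infty\sigma(x)z^{-1-\sigma(x)}e^{-2^{-l}z}\,dz\,\lambda(dx)\ \uparrow\ \lambda(B_i),$$

and its variance is at most $2^{-l/i}\lambda(B_i)$. The variances are summable, so $J_i=\lambda(B_i)$ almost surely.

For $\mu\notin A$, set $J(\mu)=J_i(\mu)$, where $i$ is the least index with $\mu(B_i)>0$. By (6), $0<J<\infty$, $P$-a.e. off $A$. By (10), (12) and monotonicity, the integral

$$I(\mu)=\int_0^\infty J(t\mu)\,e^{-J(t\mu)}\,\frac{dt}t$$

satisfies $0<I(\tilde p)<\infty$ almost surely on $\Omega_1\cap\{\tilde p\notin A\}$; we read the integrand as zero where $J=\infty$. The function $I$ is invariant and is unchanged by scaling. Put $h=Je^{-J}/I$ where $0<I<\infty$, and $h=0$ elsewhere. Then (11) holds.

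For any measurable $f\ge0$, equations (11), (10) and (6) give

$$\begin{aligned}
\mathsf E\big[\mathbf 1_{\Omega_1}\mathbf 1\{\tilde p\notin A\}f(\tilde p)\big]
&=\int\frac{h(\mu)}{b(\vartheta)}\,|\mu|^{-\vartheta}e^{|\mu|}f\Big(\frac{\mu}{|\mu|}\Big)P(d\mu)\\
&=\int\frac{h(\mu)}{b(\vartheta)}\Big\{\int|\nu|^{-\vartheta}e^{|\nu|}f\Big(\frac{\nu}{|\nu|}\Big)P_{\rho^a,\Lambda(\mu)}(d\nu)\Big\}P(d\mu).
\end{aligned}$$

Taking $f=1$ shows that the inner measure is finite for $hP$-a.e. $\mu$. After normalising it, the last line expresses the remaining part of the law of $\tilde p$ as a mixture of laws of type (S). ∎
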